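\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\T}{\mathrm T}
\newcommand{\cA}{\mathcal A}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\title{All irreducible solutions to direct-sum simplex equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We classify the irreducible solutions to the nonconstant $d$-simplex equation in a direct sum of one-dimensional spaces, for every $d\ge2$. First we construct solutions parameterized by the Grassmannian $\Gr(d,2d+2)$. They have $d(d+1)$ essential parameters, and their transposes include the solutions of Dimakis and Korepanov. Then we prove that, up to gauge and transposition, every solution satisfying a mild rank condition is of this form. For $d\le3$ this accounts for all irreducible solutions. For $d\ge4$ there are others, and we describe all of them. The construction also solves the $N$-gon equations for every~$N$ and admits noncommuting parameters.
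\end{abstract}

\section{Introduction}

\subsection{Simplex equations in direct sums}

The $d$-simplex equations form a hierarchy whose members for $d=2$ and $d=3$ are the Yang--Baxter equation and Zamolodchikov's tetrahedron equation; see~\cite{DMH} for their history and combinatorics. We are concerned with their direct-sum version.

Fix $d\ge2$ and put $N=d+1$, \ $[N]=\{1,\dots,N\}$. Consider rows $u=(u_{ij})$ over a field~$F$ whose entries are labelled by the two-element subsets $\{i,j\}\subset[N]$, called \emph{positions}. For each $q\in[N]$, let $R^{(q)}$ be a $d\times d$ matrix with rows and columns labelled by $[N]\setminus\{q\}$. It acts from the right on the subrow $(u_{qj})_{j\ne q}$ and does not change the other entries. The equation is
\begin{equation}\label{simplex}
R^{(1)}R^{(2)}\cdots R^{(N)}=R^{(N)}\cdots R^{(2)}R^{(1)}.
\end{equation}
It is \emph{nonconstant}: the $N$ matrices are independent unknowns. For large~$d$ it is heavily overdetermined, with about $d^4/4$ scalar equations for about $d^3$ unknowns.

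\subsection{Earlier work}

Constant solutions were studied by Hietarinta~\cite{H}, and linear tetrahedron maps, including parametric ones, by Igonin et al.~\cite{IKKP}. For $d=2$, equation~\eqref{simplex} is the one-particle sector of the free-fermion six-vertex Yang--Baxter equation, which has a well-known solution with a $\mathrm{GL}_2$-valued parameter~\cite{KBI,BBF}.

The closest work to ours is that of Dimakis and Korepanov~\cite{DK}. From a point of $\Gr(n+1,2n+1)$ they build a solution to the $(2n+1)$-gon equation, and from it and its inverse a solution to~\eqref{simplex} with $d=2n$. A reduction then gives solutions for odd~$d$. Their matrices~$R^{(q)}$ have the ``three-color'' block form of~\cite{KS,DMH}, so half of the entries are zero, and they depend on at most $n(n-1)$ parameters up to rescaling of the entries~$u_{ij}$. Even-gon equations and noncommutative parameters are listed in~\cite{DK} as open directions.

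Since then, Korepanov~\cite{K} has constructed another family of odd-gon solutions, and Wan~\cite{W} has solved every polygon equation using Vandermonde determinants. Mihalache and Mochida~\cite{MM} have made explicit the condition under which two polygon solutions combine into a simplex solution. We know of no classification of nonconstant solutions to~\eqref{simplex} for general~$d$.

\subsection{Results and plan of the paper}

In Section~\ref{s:structure} we show that, in suitable coordinates, \eqref{simplex} becomes a system of quadratic equations, each involving only three or four elements of~$[N]$.

In Section~\ref{s:construction} we construct solutions for every~$d$ from $2d+2$ vectors in~$F^d$ (Theorem~\ref{th:Gr}). Generically, no minor of their matrices vanishes. For $d=2n$ they have $2n(2n+1)$ essential parameters, against the $n(n-1)$ above. A special case solves the polygon equations of either parity (Theorem~\ref{th:gon}) and contains both main theorems of~\cite{DK}.

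Section~\ref{s:class} contains the converse. Theorem~\ref{th:all} describes all irreducible solutions over an infinite field. Theorem~\ref{th:two} shows, over any field, that a rank condition on off-diagonal blocks leaves only the solutions of Theorem~\ref{th:Gr} and their transposes, up to gauge. Example~\ref{x:exotic} shows that this condition cannot be dropped for any $d\ge4$.

In Section~\ref{s:disc} we say what remains open.

\section{Structure of the $d$-simplex equation in direct sums}\label{s:structure}

\subsection{Symmetries and irreducibility}

Two operations preserve~\eqref{simplex}. One is the \emph{transposition} of all the matrices, which interchanges the two sides. The other is a \emph{gauge transformation}, that is, a rescaling $u_{ij}\mapsto t_{ij}u_{ij}$ with $t_{ij}=t_{ji}\in F^\times$. It conjugates $R^{(q)}$ by the diagonal matrix with entries~$t_{qj}$.

For a set $J$ of labels of a square matrix~$R$, let $J^c$ be its complement, and let $R_{J^c,J}$ be the block with rows~$J^c$ and columns~$J$.

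\begin{definition}
A matrix $R$ is \emph{irreducible} if $R_{J^c,J}\ne0$ whenever $J$ and $J^c$ are nonempty. It is \emph{strongly irreducible} if, in addition, $\rank R_{J^c,J}\ge2$ whenever $|J|\ge2$ and $|J^c|\ge2$. A solution has one of these properties if all its matrices do.
\end{definition}

Both properties are invariant under the two symmetries, and they coincide for $d\le3$. A matrix with no vanishing minor is strongly irreducible.

\subsection{The equation as a symmetry condition}

Fix~$q$. Given an input row of~$R^{(q)}$ and the corresponding output row, put
\begin{equation}\label{xieta}
(\xi_j,\eta_j)=\begin{cases}(\text{input}_j,\ \text{output}_j),& j>q,\\ (\text{output}_j,\ \text{input}_j),& j<q.\end{cases}
\end{equation}
The rows $(\xi_j,\eta_j)_{j\ne q}$ so obtained form a $d$-dimensional subspace $W_q\subset F^{2d}$. We also regard $\xi_j$ and~$\eta_j$ as elements of the dual space~$W_q^*$.

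Let $\mathcal M$ be the space of families $(M_{ij})_{i\ne j}$ of $2\times2$ matrices such that $M_{ji}=M_{ij}^{\T}$ and, for each~$q$, both rows of the $2\times2d$ matrix $(M_{qj})_{j\ne q}$ belong to~$W_q$.

\begin{proposition}\label{p:M}
Equation~\eqref{simplex} holds if and only if $\dim\mathcal M=\binom N2$.
\end{proposition}

\begin{proof}
For $i<j$ write
\[
M_{ij}=\begin{pmatrix}s'_{ij}&f_{ij}\\u_{ij}&s_{ij}\end{pmatrix},\qquad
M_{ji}=\begin{pmatrix}s'_{ij}&u_{ij}\\f_{ij}&s_{ij}\end{pmatrix}.
\]
By~\eqref{xieta}, the conditions on the lower rows say that, in the left-hand side of~\eqref{simplex}, $R^{(i)}$ changes $u_{ij}$ into~$s_{ij}$ and then $R^{(j)}$ changes it into~$f_{ij}$. The conditions on the upper rows say that, in the right-hand side, $R^{(j)}$ changes $u_{ij}$ into~$s'_{ij}$ and then $R^{(i)}$ changes it into~$f_{ij}$. So the map $M\mapsto u$ identifies $\mathcal M$ with the space of rows on which the two sides agree.
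\end{proof}

\subsection{Frames}

A \emph{frame} is a choice of matrices $G_1,\dots,G_N\in\mathrm{SL}_2(F)$. It defines new coordinates $(x_j,y_j)=(\xi_j,\eta_j)G_j$ on all the spaces~$W_q$ at once. The frame is \emph{regular} if, for each~$q$, the $x_j$ with $j\ne q$ form a basis of~$W_q^*$. Then $W_q$ is given by equations
\begin{equation}\label{c}
y_p=\sum_{j\ne q}c^q_{pj}\,x_j,\qquad p\ne q,
\end{equation}
with a $d\times d$ matrix~$c^q$. A regular frame is \emph{good} if all off-diagonal entries of all the~$c^q$ are nonzero. We call a $2\times 2$ minor of~$c^q$ \emph{off-diagonal} if its row set and column set are disjoint.

\begin{proposition}\label{p:frames}
Let $F$ be infinite. A good frame exists if and only if all $R^{(q)}$ are irreducible. If they are strongly irreducible, there is a good frame in which all off-diagonal $2\times2$ minors of all the~$c^q$ are nonzero.
\end{proposition}

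\begin{proof}
Fix $q$, and let $K_J\subset W_q^*$ be the span of all $\xi_j,\eta_j$ with $j\in J$. The inputs form a basis of~$W_q^*$, so
\begin{equation}\label{KJ}
\dim K_J=|J|+\rank R^{(q)}_{J^c,J}.
\end{equation}
In a good frame, if $p\in J$ and $J^c\neq\emptyset$, then $y_p$ is not in the span of the $x_j$ with $j\in J$. Hence $\dim K_J>|J|$, and $R^{(q)}$ is irreducible.

For the converse we use Rado's theorem~\cite{Rado}: one can choose linearly independent vectors, one from each member of a finite family of subspaces, if and only if for every~$k$ any $k$ members span a space of dimension at least~$k$.

Take disjoint sets of labels $J_0,J_1$ of the same size~$r$, where $r\le1$ in the irreducible case and $r\le2$ in the strongly irreducible case. Consider the $d$ subspaces $K_{\{j\}}$, $j\notin J_1$, where those with $j\in J_0$ are taken twice. A subfamily with set of labels~$J$ has at most $|J|+\min(r,|J|,|J^c|)$ members. By~\eqref{KJ}, Rado's condition holds.

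Now put $x_j=\xi_j+\theta_j\eta_j$ and $y_j=\eta_j$. The determinant of the $d$ functionals $x_j$ ($j\notin J_1$) and $y_p$ ($p\in J_0$) is a polynomial in the~$\theta_j$. By multilinearity and Rado's theorem, it is not the zero polynomial. Choose the~$\theta_j$ so that none of these finitely many polynomials vanishes, for any $q,J_0,J_1$. The case $r=0$ says that the frame is regular. The cases $r>0$ say that the minor of~$c^q$ with rows~$J_0$ and columns~$J_1$ is nonzero.
\end{proof}

\subsection{The equation in a frame}

\begin{proposition}\label{p:eq}
In a regular frame, \eqref{simplex} is equivalent to the system
\begin{gather}
c^q_{pj}\,(c^j_{qq}-c^p_{qq})=c^p_{qj}\,c^j_{pq},\label{E3}\\
c^q_{pj}c^j_{ql}+c^q_{pl}c^l_{qj}=c^p_{qj}c^j_{pl}+c^p_{ql}c^l_{pj},\label{E4}
\end{gather}
where different letters denote different elements of~$[N]$.
\end{proposition}

\begin{proof}
Replacing $M_{ij}$ by $G_i^{\T}M_{ij}G_j$ preserves the symmetry condition and passes to the coordinates $(x_j,y_j)$. Let $m_{ij}=m_{ji}$ be the upper left entry of the new~$M_{ij}$. Applying~\eqref{c} to the upper rows and then to the lower rows, we get
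\[
(M_{qj})_{21}=(M_{jq})_{12}=\sum_{l\ne j}c^j_{ql}m_{jl},\qquad
(M_{qp})_{22}=\sum_{j\ne q}\sum_{l\ne j}c^q_{pj}c^j_{ql}m_{jl}.
\]
Thus $M$ is determined by the $\binom N2$ numbers~$m_{ij}$, and the only remaining condition is $(M_{qp})_{22}=(M_{pq})_{22}$. By Proposition~\ref{p:M}, equation~\eqref{simplex} means that this condition holds identically in the~$m_{ij}$. The coefficients of~$m_{pq}$ always agree. For $j,l\notin\{p,q\}$, those of $m_{qj}$ give~\eqref{E3}, those of~$m_{pj}$ give~\eqref{E3} with $p$ and $q$ interchanged, and those of~$m_{jl}$ give~\eqref{E4}.
\end{proof}

Put $\varepsilon_{qj}=1$ for $j>q$ and $\varepsilon_{qj}=-1$ for $j<q$.

\begin{proposition}\label{p:sym}
Gauge transformations and transposition preserve the regularity of a frame, and act by
\begin{equation}\label{action}
c^q_{pj}\mapsto\frac{t_{qp}}{t_{qj}}\,c^q_{pj}\qquad\text{and}\qquad c^q_{pj}\mapsto\varepsilon_{qp}\varepsilon_{qj}\,c^q_{jp},
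\end{equation}
respectively. The second substitution permutes the equations \eqref{E3}, \eqref{E4} with a given set of indices.
\end{proposition}

\begin{proof}
The first formula is clear. The space $W_q$ of the transposed matrix is the orthogonal complement of the original~$W_q$ with respect to the form
\[
\sum_j(\text{input}_j\,\text{output}'_j-\text{output}_j\,\text{input}'_j)=\sum_j\varepsilon_{qj}(x_jy'_j-y_jx'_j).
\]
Here we used~\eqref{xieta} and $\det G_j=1$. Substituting~\eqref{c} gives the second formula. Finally, up to a common sign, this formula turns~\eqref{E3} into the same equation with $p$ and~$j$ interchanged. It turns~\eqref{E4} into the same equation with the pairs $\{p,q\}$ and $\{j,l\}$ interchanged.
\end{proof}

\section{Construction of solutions}\label{s:construction}

\subsection{Simplex solutions from $2d+2$ vectors}

In this subsection, the field~$F$ may be replaced by a ring~$D$ that is a division ring or a matrix algebra over a field. Take columns $a_1,b_1,\dots,a_N,b_N\in D^d$ and form the $d\times d$ matrices
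\[
\mathsf P_q=(b_1\ \dots\ b_{q-1}\ \ a_{q+1}\ \dots\ a_N),\qquad
\mathsf Q_q=(a_1\ \dots\ a_{q-1}\ \ b_{q+1}\ \dots\ b_N).
\]

\begin{assumption}\label{a:inv}
All $\mathsf P_q$ are invertible. For $i\ne j$, the entries of $a_i,b_i$ commute with those of $a_j,b_j$.
\end{assumption}

The second condition is void over a field. It also holds if the entries of $a_j,b_j$ are arbitrary operators in the $j$-th factor of a tensor product. It is of the kind familiar from the theory of Manin matrices~\cite{CFR}.

We identify a column with a linear form in $d$ central variables, with coefficients in~$D$. Forms with different indices then commute. Let $\mathcal Q$ be the right $D$-module of quadratic forms in these variables.

\begin{proposition}\label{p:basis}
The products $b_ia_j$ with $i<j$ form a basis of~$\mathcal Q$.
\end{proposition}

\begin{proof}
Let $\mathcal Q'$ be the submodule they generate. We show by induction on~$q$ that $b_q\ell\in\mathcal Q'$ for every linear form~$\ell$. The columns of~$\mathsf P_q$ form a basis of the linear forms, so it suffices to take $\ell=a_j$ with $j>q$, or $\ell=b_j$ with $j<q$. The first case is trivial. In the second, $b_qb_j=b_jb_q\in\mathcal Q'$ by the induction hypothesis.

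The columns $b_1,\dots,b_{N-1}$ of~$\mathsf P_N$ also form a basis of the linear forms, so $\mathcal Q'=\mathcal Q$. The module $\mathcal Q$ is free of rank $\binom{d+1}2=\binom N2$, which is the number of our generators. By dimension count, they form a basis.
\end{proof}

The next proof follows the method of~\cite{DK}: one exhibits a row with linearly independent vector entries on which both sides act in the same way. We use quadratic forms in place of their multivectors.

\begin{theorem}\label{th:Gr}
Under Assumption~\ref{a:inv}, the matrices
\begin{equation}\label{R}
R^{(q)}=\mathsf P_q^{-1}\mathsf Q_q
\end{equation}
satisfy the $d$-simplex equation~\eqref{simplex}.
\end{theorem}

\begin{proof}
Regard $\mathsf P_q$ and $\mathsf Q_q$ as rows of linear forms. Then $R^{(q)}$ sends $\ell\mathsf P_q$ to $\ell\mathsf Q_q$ for any linear form~$\ell$. Apply both sides of~\eqref{simplex} to the row with entries $u_{ij}=b_ia_j$, \ $i<j$. By induction along each product, the input of~$R^{(q)}$ is $b_q\mathsf P_q$ in the left-hand side and $a_q\mathsf P_q$ in the right-hand side, and the entry at position $\{i,j\}$ changes as follows:
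\[
\text{left:}\quad b_ia_j\xrightarrow{R^{(i)}}b_ib_j\xrightarrow{R^{(j)}}a_ib_j,\qquad\quad
\text{right:}\quad b_ia_j\xrightarrow{R^{(j)}}a_ia_j\xrightarrow{R^{(i)}}a_ib_j.
\]
The results coincide, and the initial entries are independent by Proposition~\ref{p:basis}.
\end{proof}

From now on we work over a field~$F$ and call the solutions~\eqref{R} \emph{Grassmannian}. They depend only on the row space of the matrix $(a_1\ b_1\ \dots\ a_N\ b_N)$, a point of $\Gr(d,2d+2)$. By Cramer's rule, each minor of~$R^{(q)}$ is, up to sign, a ratio of two Pl\"ucker coordinates. So a generic Grassmannian solution is strongly irreducible.

\begin{example}
Eight generic vectors in~$F^3$ give the tetrahedron solution
\begin{align*}
R^{(1)}&=(a_2\,a_3\,a_4)^{-1}(b_2\,b_3\,b_4),& R^{(2)}&=(b_1\,a_3\,a_4)^{-1}(a_1\,b_3\,b_4),\\
R^{(3)}&=(b_1\,b_2\,a_4)^{-1}(a_1\,a_2\,b_4),& R^{(4)}&=(b_1\,b_2\,b_3)^{-1}(a_1\,a_2\,a_3).
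\end{align*}
\end{example}

\subsection{Polygon equations and three-color solutions}

Divide $[N]\setminus\{q\}$ into the sets
\[
I_q=\{\text{odd }j<q\}\cup\{\text{even }j>q\},\qquad O_q=\{\text{even }j<q\}\cup\{\text{odd }j>q\},
\]
of sizes $k=\lfloor N/2\rfloor$ and $k'=d-k$. Let a $k\times k'$ matrix $A^{(q)}$ replace the entries $u_{qj}$, $j\in I_q$, of a row by new entries $u_{qj}$, $j\in O_q$. Let a $k'\times k$ matrix $B^{(q)}$ act in the opposite direction. The two mutually dual $N$-gon equations are
\begin{equation}\label{gon}
A^{(1)}A^{(3)}A^{(5)}\cdots=\cdots A^{(4)}A^{(2)},\qquad
B^{(2)}B^{(4)}\cdots=\cdots B^{(5)}B^{(3)}B^{(1)}.
\end{equation}
Both sides of the first one map rows labelled by the pairs $i<j$ with $i$ odd and $j$ even to rows labelled by the pairs $i<j$ with $i$ even and $j$ odd. The second one goes the other way. The three-color ansatz is
\begin{equation}\label{color}
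R^{(q)}=\begin{pmatrix}0&A^{(q)}\\B^{(q)}&0\end{pmatrix}\qquad\text{with respect to }I_q\sqcup O_q.
\end{equation}

Take columns $v_1,\dots,v_N\in F^k$ and $v'_1,\dots,v'_N\in F^{k'}$. Write $v_J$ for the matrix with columns $v_j$, $j\in J$, and similarly for~$v'$. Assuming that the inverses exist, put
\begin{equation}\label{AB}
A^{(q)}=v_{I_q}^{-1}\,v_{O_q},\qquad B^{(q)}=(v'_{O_q})^{-1}\,v'_{I_q}.
\end{equation}

\begin{theorem}\label{th:gon}
For every $N\ge3$, the matrices~\eqref{AB} satisfy the polygon equations~\eqref{gon}. The corresponding matrices~\eqref{color} form a Grassmannian solution to~\eqref{simplex}.
\end{theorem}

\begin{proof}
In $F^d=F^k\oplus F^{k'}$, put
\begin{equation}\label{abv}
(a_j,b_j)=(v'_j,v_j)\ \text{ for odd }j,\qquad (a_j,b_j)=(v_j,v'_j)\ \text{ for even }j.
\end{equation}
Then $\mathsf P_q$ has columns $v_j$ for $j\in I_q$ and $v'_j$ for $j\in O_q$, while $\mathsf Q_q$ has them the other way round. So \eqref{R} becomes~\eqref{color}.

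Next, $A^{(q)}$ sends $(v_qv_j)_{j\in I_q}$ to $(v_qv_j)_{j\in O_q}$. Hence both sides of the first equation in~\eqref{gon} send the row $(v_iv_j)$, with the initial labels, to the row $(v_iv_j)$ with the final labels. The initial entries are among the products $b_ia_j$, $i<j$, and so are independent. The same argument with $v'_iv'_j$ proves the second equation.
\end{proof}

Transposition replaces the pair $(A,B)$ by $(B^{\T},A^{\T})$ and gives a second family of solutions to both \eqref{gon} and~\eqref{simplex}.

\begin{example}
Let $N=2n+1$, and let $L\in\Gr(n+1,2n+1)$ have nonzero Pl\"ucker coordinates. The polygon solution $\widetilde A^{(q)}$ of~\cite{DK} is characterized by the relations $\ell_{I_q}\widetilde A^{(q)}=-\ell_{O_q}$ for all rows $\ell\in L$ with $\ell_q=0$; this is their relation between the multivectors~$\phi$. Their second matrix is the inverse of~$\widetilde A^{(q)}$.

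Let $v_j=v'_j$ be the image of the $j$-th basis vector in $F^N/L\cong F^n$. From $\sum_j\ell_jv_j=0$ we get $v_{I_q}=v_{O_q}(\widetilde A^{(q)})^{\T}$, that is, $\widetilde A^{(q)}=(B^{(q)})^{\T}$. So the solutions of~\cite{DK} are the transposed case $v=v'$ of Theorem~\ref{th:gon}. In particular, their two polygon solutions may be taken from two \emph{unrelated} points of the Grassmannian. Wan's matrices~\cite{W} correspond, up to conventions, to $v'_j=(1,\zeta_j,\dots,\zeta_j^{k'-1})^{\T}$.
\end{example}

\section{Classification of solutions}\label{s:class}

We now solve the system \eqref{E3}, \eqref{E4} for matrices $c^q$ with nonzero off-diagonal entries.

\subsection{Three indices: a cochain on the hypersimplex}

Put
\[
\beta_{pq}=-c^q_{pp},\qquad \delta^p_{jl}=\beta_{pj}-\beta_{pl}.
\]
Equation~\eqref{E3} reads $c^q_{pj}\delta^q_{pj}=c^p_{qj}c^j_{pq}$. Hence the array $\beta=(\beta_{pq})_{p\ne q}$ is \emph{separated}, by which we mean that the entries of each of its rows are pairwise distinct. So we can write
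\begin{equation}\label{tau}
c^q_{pp}=-\beta_{pq},\qquad c^q_{pj}=\delta^p_{jq}\,\tau^q_{pj}\quad(p\ne j)
\end{equation}
with $\tau^q_{pj}\in F^\times$, and \eqref{E3} becomes
\begin{equation}\label{tri}
\tau^q_{pj}=\tau^p_{qj}\,\tau^j_{pq}.
\end{equation}
Multiplying this by the same equation with $q$ and~$j$ interchanged gives $\tau^p_{qj}\tau^p_{jq}=1$.

These relations have a geometric meaning. Let $\Delta$ be the hypersimplex $\{z\in[0,1]^N:\sum z_i=2\}$. Its faces are obtained by setting some coordinates equal to $0$ or~$1$. Those of dimension at most three are:
\begin{itemize}\itemsep0pt
\item vertices, which are the positions $qp=\{q,p\}$;
\item edges, joining $qp$ and $qj$;
\item triangles $\{pq,qj,jp\}$ of the first kind and $\{qp,qj,ql\}$ of the second kind;
\item an octahedron for each 4-element subset of $[N]$, and a tetrahedron $\{qj:j\in Z\setminus\{q\}\}$ for each 5-element subset $Z$ and each $q\in Z$.
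\end{itemize}
Attach $\tau^q_{pj}$ to the edge directed from $qp$ to~$qj$. Then \eqref{tri} says exactly that $\tau$ is an $F^\times$-valued cellular 1-cochain whose coboundary~$h$ is trivial on triangles of the first kind. On triangles of the second kind,
\[
h^q_{pjl}=\tau^q_{pj}\tau^q_{jl}\tau^q_{lp}.
\]
Below, ``cocycle'' always means a 2-cocycle that is trivial on triangles of the first kind.

By~\eqref{action}, gauge transformations fix~$\beta$ and multiply $\tau$ by arbitrary coboundaries. Since $\Delta$ is contractible, \emph{the map $\tau\mapsto h$ is a bijection from gauge classes of solutions of~\eqref{tri} to cocycles.}

Transposition also fixes~$\beta$. It replaces $\tau$ by $\sigma/\tau$, where $\sigma^q_{pj}=\varepsilon_{qp}\varepsilon_{qj}\delta^j_{pq}/\delta^p_{jq}$. As $\tau=1$ satisfies~\eqref{tri}, so does $\sigma$, by Proposition~\ref{p:sym}. Its coboundary is the cocycle
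\begin{equation}\label{H}
H^q_{pjl}=\frac{\delta^j_{pq}\,\delta^l_{jq}\,\delta^p_{lq}}{\delta^p_{jq}\,\delta^j_{lq}\,\delta^l_{pq}}.
\end{equation}
Thus transposition replaces $h$ by $H/h$. Note that $H$ is invariant under affine changes $\beta_{pj}\mapsto\lambda_p\beta_{pj}+\mu_p$ of the rows of~$\beta$.

\subsection{Four indices: a dichotomy}

A cocycle has four values \emph{on} a 4-set $S\subset[N]$, one for each choice of the upper index in~$S$.

\begin{proposition}\label{p:four}
Let $\beta$ be separated and let $\tau$ satisfy~\eqref{tri}. The equations~\eqref{E4} with indices in a 4-set~$S$ hold if and only if $h=1$ on~$S$ or $h=H$ on~$S$.
\end{proposition}

\begin{proof}
Denote the elements of~$S$ by $1,2,3,4$, in any order. Put
\[
h_1=h^1_{234},\quad h_2=h^2_{143},\quad h_3=h^3_{124},\quad h_4=h^4_{132},
\]
and define $H_i$ likewise. The cocycle condition on the octahedron is $h_1h_2h_3h_4=1$, and the same holds for~$H$.

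Consider~\eqref{E4} for $(q,p,j,l)=(1,2,3,4)$. By~\eqref{tri}, the products of~$\tau$'s in its four terms are in the ratio
\[
\tau^1_{23}\tau^3_{14}:\tau^1_{24}\tau^4_{13}:\tau^2_{13}\tau^3_{24}:\tau^2_{14}\tau^4_{23}=1:h_2h_3h_4:h_3:h_2h_3.
\]
So the equation is
\[
\delta^1_{43}\bigl(\delta^2_{31}-h_2h_3h_4\,\delta^2_{41}\bigr)=\delta^2_{43}\bigl(h_3\delta^1_{32}+h_2h_3\delta^1_{24}\bigr).
\]
Substitute $\delta^2_{43}=\delta^2_{41}-\delta^2_{31}$, and apply the cyclic shift $2\to3\to4\to2$. We obtain three of the equations~\eqref{E4} in the form
\begin{equation}\label{three}
\delta^2_{31}\Lambda_2=h_3\delta^2_{41}\Lambda_4,\qquad
\delta^3_{41}\Lambda_3=h_4\delta^3_{21}\Lambda_2,\qquad
\delta^4_{21}\Lambda_4=h_2\delta^4_{31}\Lambda_3,
\end{equation}
where
\begin{align*}
\Lambda_2&=\delta^1_{43}+h_3\delta^1_{32}+h_2h_3\delta^1_{24},\\
\Lambda_3&=\delta^1_{24}+h_4\delta^1_{43}+h_3h_4\delta^1_{32},\\
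\Lambda_4&=\delta^1_{32}+h_2\delta^1_{24}+h_4h_2\delta^1_{43}.
\end{align*}

If $h=1$ on~$S$, all $\Lambda_i$ vanish and \eqref{three} holds. Since the numbering was arbitrary, so do all equations~\eqref{E4} on~$S$. The case $h=H$ follows by transposition.

Conversely, assume these equations, and observe that
\[
\Lambda_2-h_3\Lambda_4=(1-h_1^{-1})\,\delta^1_{43}.
\]
If $h_1\ne1$, the $\Lambda_i$ are not all zero, so by~\eqref{three} none of them is zero. Multiplying the three equations~\eqref{three} gives $h_1=H_1$.

If $h_1=1$, then $\Lambda_2=h_3\Lambda_4$, and the first equation in~\eqref{three} becomes $\delta^2_{34}\Lambda_2=0$. Hence
\begin{equation}\label{star}
\delta^1_{43}+h_3\delta^1_{32}+h_2h_3\delta^1_{24}=0.
\end{equation}
If also $h_2=1$, this reads $(1-h_3)\delta^1_{43}=0$, so $h_3=1$ and then $h_4=1$.

The numbering being arbitrary, we have shown that either all $h_i$ equal~$1$, or at least three of them differ from~$1$. In the latter case these three equal the corresponding~$H_i$. So does the fourth, because both products equal~$1$.
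\end{proof}

\subsection{Five indices: compatibility of the choices}

Call a 4-set \emph{flat} if $H=1$ on it. For a family $\cA$ of non-flat 4-sets, let $\cA'$ be the family of all the other non-flat 4-sets. Let $h_\cA$ be equal to $H$ on the members of~$\cA$ and to~$1$ on all other 4-sets. Then $h_{\cA'}=H/h_\cA$.

By Proposition~\ref{p:four}, every solution has $h=h_\cA$ for a unique~$\cA$, and every $h_\cA$ that is a cocycle comes from a solution of \eqref{E3}, \eqref{E4}. The cocycle conditions on octahedra hold for any~$\cA$. It remains to examine the tetrahedra.

\begin{definition}
A \emph{splitting} of a 5-set $Z$ is a partition $Z=\{r,s\}\sqcup Y$ such that, after affine changes of the rows of~$\beta$,
\begin{equation}\label{split}
\beta_{ij}=\zeta_j,\qquad \beta_{ri}=\beta_{si}=\omega_i\qquad(i\in Y,\ j\in Z\setminus\{i\})
\end{equation}
for some numbers $\zeta_j,\omega_i$. A family $\cA$ is \emph{admissible} if every 5-set~$Z$ that contains members of both $\cA$ and~$\cA'$ has a splitting such that the members of one of these two families contained in~$Z$ are exactly $Y\cup\{r\}$ and $Y\cup\{s\}$.
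\end{definition}

The empty family and the family of all non-flat 4-sets are always admissible. For a splitting with $Y=\{i,j,l\}$, formula~\eqref{H} gives
\begin{equation}\label{rho}
H^r_{ijl}=H^s_{ijl}=1,\qquad H^i_{rjl}=H^i_{sjl}=\frac{\rho_{ij}}{\rho_{il}},\qquad\text{where}\quad\rho_{ij}=\frac{\zeta_i-\zeta_j}{\omega_i-\omega_j}.
\end{equation}

\begin{proposition}\label{p:five}
The cochain $h_\cA$ is a cocycle if and only if $\cA$ is admissible. In this case no 5-set contains exactly one member of~$\cA$. If some 5-set contains exactly two, then one of the corresponding matrices~$c^q$ has a vanishing off-diagonal $2\times2$ minor.
\end{proposition}

\begin{proof}
For a 5-set $Z=\{q,r,s,j,l\}$, the cocycle condition on the tetrahedron belonging to~$q$ is
\begin{equation}\label{tet}
h^q_{sjl}\,h^q_{rsl}=h^q_{rjl}\,h^q_{rsj}.
\end{equation}
Suppose that $h=h_\cA$ is a cocycle, and let $c$ be a corresponding solution of \eqref{E3}, \eqref{E4}. If $Z$ contained exactly one member~$S$ of~$\cA$, then \eqref{tet} would give $h=1$ on~$S$, which is impossible.

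Suppose $Z$ contains exactly two members, $Y\cup\{r\}$ and $Y\cup\{s\}$, where $Y=\{i,j,l\}$. The five conditions~\eqref{tet} then say that
\begin{equation}\label{two}
h^r_{ijl}=h^s_{ijl}=1,\qquad h^i_{rjl}=h^i_{sjl}\quad\text{for every ordering }i,j,l\text{ of }Y.
\end{equation}
Apply~\eqref{star} to $Y\cup\{r\}$, with $r$ in the role of~$1$. Here $h_3\ne1$, because at most one of the four values can equal~$1$. So \eqref{star} and the identity $\delta^1_{43}+\delta^1_{32}+\delta^1_{24}=0$ determine the ratios of these three differences. By~\eqref{two}, the same equations hold with $s$ in the role of~$1$. Hence the rows $r$ and~$s$ of~$\beta$, restricted to~$Y$, differ by an affine change:
\begin{equation}\label{rs}
\delta^r_{ji}/\delta^r_{li}=\delta^s_{ji}/\delta^s_{li}.
\end{equation}
Now \eqref{H}, \eqref{rs} and the equality $H^i_{rjl}=H^i_{sjl}$ give $\delta^j_{ri}/\delta^l_{ri}=\delta^j_{si}/\delta^l_{si}$. Normalize the three rows belonging to~$Y$ so that they have $0$ in column~$r$ and $1$ in column~$s$. The last equality becomes $\beta_{ji}=\beta_{li}$. Thus $\{r,s\}\sqcup Y$ is a splitting. Moreover, by \eqref{tau} and~\eqref{rs},
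\[
\frac{c^i_{rj}c^i_{sl}}{c^i_{rl}c^i_{sj}}=\tau^i_{rj}\tau^i_{js}\tau^i_{sl}\tau^i_{lr}=h^i_{rjs}h^i_{rsl}=1,
\]
which is the required vanishing minor.

The same reasoning applies to the cocycle~$h_{\cA'}$. A 5-set has five 4-subsets. If it contains members of both families, then one of the families has at most two members in it, hence exactly two. So $\cA$ is admissible.

Conversely, let $\cA$ be admissible. On a 5-set that does not contain members of both families, $h_\cA$ equals $1$ or~$H$, and \eqref{tet} holds. On any other 5-set, \eqref{rho} shows that one of $h_\cA$, $h_{\cA'}$ satisfies~\eqref{two}, and hence~\eqref{tet}. Their product is~$H$, so the other satisfies~\eqref{tet} too.
\end{proof}

\subsection{The classification theorems}

We first locate the Grassmannian solutions in this picture.

\begin{proposition}\label{p:Gr}
A solution with a good frame is Grassmannian if and only if $\tau^q_{pj}=\kappa_j/\kappa_p$ for some $\kappa_1,\dots,\kappa_N\in F^\times$. It is gauge equivalent to a Grassmannian solution if and only if $\cA=\emptyset$, and to a transposed Grassmannian solution if and only if $\cA'=\emptyset$.
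\end{proposition}

\begin{proof}
Formula~\eqref{R} means that each $W_q^*$ is identified with~$F^d$ by $\xi_j\mapsto a_j$, $\eta_j\mapsto b_j$. Then $x_j,y_j$ are vectors of~$F^d$ that do not depend on~$q$. Any $d$ of the vectors $x_1,\dots,x_N$ form a basis, so there is a relation $\sum\kappa_jx_j=0$ with all $\kappa_j\ne0$. Write $y_p=\sum_j\gamma_{pj}\kappa_jx_j$ with $\gamma_{pp}=0$. Eliminating $x_q$ gives $c^q_{pj}=\kappa_j(\gamma_{pj}-\gamma_{pq})$. So $\beta_{pq}=\kappa_p\gamma_{pq}$ and $\tau^q_{pj}=\kappa_j/\kappa_p$.

Conversely, given $\beta$ and~$\kappa$, take the $d$-dimensional space generated by $x_1,\dots,x_N$ with the relation $\sum\kappa_jx_j=0$. Define $y_p$ by the same formulas and put $(a_j,b_j)=(x_j,y_j)G_j^{-1}$. These vectors reproduce all the spaces~$W_q$, so \eqref{R} holds.

The cochains $\kappa_j/\kappa_p$ are coboundaries, and $\tau=1$ is one of them. This gives the statement about~$\cA$. The statement about~$\cA'$ follows by transposition.
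\end{proof}

\begin{theorem}\label{th:all}
Let $F$ be infinite and $d\ge2$. The irreducible solutions to~\eqref{simplex} are exactly those obtained as follows.
\begin{itemize}\itemsep0pt
\item[$\mathrm{(i)}$] Choose a separated array $\beta$ and an admissible family~$\cA$.
\item[$\mathrm{(ii)}$] Take a cochain $\tau$ with coboundary~$h_\cA$, and define the matrices $c^q$ by~\eqref{tau}. Such a cochain exists and is unique up to gauge.
\item[$\mathrm{(iii)}$] Choose a frame. For each~$q$, define $R^{(q)}$ by~\eqref{R}, using the vectors
\[
(a_j,b_j)=\Bigl(e_j,\ \sum_{l\ne q}c^q_{jl}e_l\Bigr)G_j^{-1},\qquad j\ne q,
\]
where $(e_j)_{j\ne q}$ is a basis of~$F^d$. The frame must make all $\mathsf P_q$ invertible, and a generic frame does.
\end{itemize}
For a fixed frame, two such solutions are gauge equivalent if and only if they have the same $\beta$ and~$\cA$.
\end{theorem}

\begin{proof}
Step (iii) recovers $R^{(q)}$ from the subspace~\eqref{c}. For each~$q$, some frame makes the columns of~$\mathsf P_q$ equal to the~$e_j$. Since $\mathrm{SL}_2^N$ is an irreducible variety with Zariski dense set of $F$-points, a generic frame makes all $\mathsf P_q$ invertible.

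The resulting matrices satisfy~\eqref{simplex} by Propositions \ref{p:eq}, \ref{p:four} and~\ref{p:five}, and they are irreducible by Proposition~\ref{p:frames}. Conversely, an irreducible solution has a good frame, and the same propositions show that in this frame it has the stated form. The last assertion follows from the bijection between gauge classes of~$\tau$ and cocycles.
\end{proof}

In particular, the gauge classes of generic Grassmannian solutions are parameterized by the $d(d+1)$ free entries of~$\beta$. For $d\ge3$ and generic~$\beta$ we have $H\ne1$, so the transposed family is a different one.

\begin{theorem}\label{th:two}
Over any field and for any $d\ge2$, every strongly irreducible solution to~\eqref{simplex} is gauge equivalent to a Grassmannian solution or to the transpose of one. In particular, this holds for every irreducible solution to the direct-sum Yang--Baxter and tetrahedron equations.
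\end{theorem}

\begin{proof}
First let $F$ be infinite, and take the frame given by the last part of Proposition~\ref{p:frames}. By Proposition~\ref{p:five}, each 5-set contains either no member of~$\cA$ or at least three. By transposition, the same is true of~$\cA'$. So no 5-set contains members of both families.

Suppose both families are nonempty, and choose $S\in\cA$ and $S'\in\cA'$ with the largest possible intersection. Then $|S\cap S'|\le2$. Take $m\in S'\setminus S$. The 5-set $S\cup\{m\}$ contains at least two members of~$\cA$ of the form $(S\setminus\{r\})\cup\{m\}$, and maximality forces $r\in S\cap S'$. Hence $S\cap S'=\{r,s\}$ and $(S\setminus\{r\})\cup\{m\}\in\cA$. In the same way, $(S'\setminus\{r\})\cup\{m'\}\in\cA'$ for $m'\in S\setminus S'$. These two sets share the three elements $s,m,m'$, a contradiction. So $\cA$ or $\cA'$ is empty, and Proposition~\ref{p:Gr} applies.

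Now let $F$ be finite. After transposing if necessary, there is a gauge transformation over the algebraic closure~$\overline F$ that makes the solution Grassmannian. By Proposition~\ref{p:Gr} and~\eqref{action}, the set of all such transformations is a coset of the group $\{t_{pq}=\lambda\kappa_p\kappa_q\}$. This group is the image of a torus, hence connected, and the coset is stable under the Frobenius map. By Lang's theorem~\cite{Lang}, a Frobenius-stable coset of a connected algebraic group has a point over~$F$. So we may assume that the solution itself has the form~\eqref{R} over~$\overline F$.

Normalize $\mathsf P_1$ to be the identity matrix. Then $\mathsf Q_1=R^{(1)}$, so $a_j,b_j\in F^d$ for $j>1$. By irreducibility, the first row of~$R^{(2)}$ has a nonzero off-diagonal entry. The relation $\mathsf P_2R^{(2)}=\mathsf Q_2$ therefore gives $b_1\in F^d$, and then $a_1\in F^d$.
\end{proof}

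\begin{example}\label{x:exotic}
Let $F$ be infinite and $d\ge4$, and fix a 3-set $Y\subset[N]$. Put $\beta_{ij}=\zeta_j$ for $i\in Y$ and all $j\neq i$. Put $\beta_{ri}=\omega_i$ for $r\notin Y$, $i\in Y$. Take $\zeta$, $\omega$ and the remaining entries $\beta_{rs}$ generic. With $\rho$ as in~\eqref{rho}, set $\tau^i_{jl}=\rho_{ij}/\rho_{il}$ if $\{i,j,l\}=Y$, and $\tau=1$ otherwise.

Then \eqref{tri} holds, $h=H$ on the 4-sets containing~$Y$, and $h=1$ on all other 4-sets. So we obtain an irreducible solution. The sets $Y\cup\{r\}$ are not flat, by~\eqref{rho}. The sets $\{r,s,i,j\}$ with $r,s\notin Y$ and $i,j\in Y$ are not flat either, because $\beta_{rs}$ is generic. Thus both $\cA$ and $\cA'$ are nonempty. By Proposition~\ref{p:Gr}, neither this solution nor its transpose is gauge equivalent to a Grassmannian one.
\end{example}

Theorem~\ref{th:two} also determines which generic pairs of matrices $A^{(q)},B^{(q)}$ can be used in the three-color ansatz.

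\begin{corollary}
Suppose that no minor of any $A^{(q)}$ or $B^{(q)}$ vanishes. The matrices~\eqref{color} satisfy~\eqref{simplex} if and only if, up to gauge and transposition, $A^{(q)}$ and $B^{(q)}$ have the form~\eqref{AB}.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{th:gon}. For necessity, let $J$ have $\mu$ elements in~$I_q$ and $\nu$ elements in~$O_q$. Since $0\le k-k'\le1$,
\[
\rank R^{(q)}_{J^c,J}=\min(k-\mu,\nu)+\min(k'-\nu,\mu)=\min(|J|,|J^c|).
\]
So Theorem~\ref{th:two} applies, and we may assume~\eqref{R}. Define $v_j,v'_j\in F^d$ by~\eqref{abv}. The block form~\eqref{color} says that, for each~$q$, the vectors $v_j$ and the vectors $v'_j$ with $j\ne q$ span complementary subspaces of dimensions $k$ and~$k'$. As no minor vanishes, any $k$, respectively~$k'$, of these vectors already span. Since $k'\le k\le N-2$, the two subspaces do not depend on~$q$. This gives~\eqref{AB}.
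\end{proof}

\section{Discussion}\label{s:disc}

The symmetric algebra and exterior algebra functors turn direct sums into tensor products. Hence every solution above gives a solution to the \emph{quantum} $d$-simplex equation in bosonic Fock spaces, and one to its $\mathbb Z_2$-graded version in fermionic Fock spaces. In the fermionic case the operators are $2^d\times2^d$ matrices made of the minors of~$R^{(q)}$. For $d=2$, Theorem~\ref{th:Gr} corresponds in this way to the free-fermion solution of~\cite{KBI,BBF}, and we claim no novelty for that case of the construction over a field.

The alternative ``a matrix or its transpose, unless there are blocks of rank one'' is known from another problem, that of recovering a matrix from its principal minors~\cite{Loewy,CGGR}. Our rank condition is modelled on the one used there, and Example~\ref{x:exotic} is an analogue of the cut-transpose operation of~\cite{CGGR}. Our proofs do not use those results.

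Three classification problems remain open. The first concerns \emph{reducible} solutions, which include examples of quite a different kind. Divide the positions into two classes, and let $R^{(q)}=1+n_q$, where $n_q$ has arbitrary entries in the rows of the first class and the columns of the second, and zeros elsewhere. All these matrices commute, so they solve~\eqref{simplex}, and they can have of the order of $d^3$ free parameters. Proposition~\ref{p:eq} remains valid for reducible solutions, but we have not classified them.

The second concerns noncommuting entries, where Theorem~\ref{th:Gr} provides solutions but we have no converse. The third concerns the polygon equations~\eqref{gon} on their own, without the requirement that they combine into a simplex solution. A classification of these would have to include Korepanov's solutions~\cite{K} as well as the two families that come from Theorem~\ref{th:gon}.

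\end{document}
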